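# A Short Proof That Emulators Yield Hopsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aeri, Forster and Grilnberger (ESA 2026) proved that any emulator construction for unweighted graphs can be used as a black box to build hopsets for weighted graphs. We give a self-contained, one-page proof of their theorem. The proof also improves the bounds. Starting from $(\alpha,\beta)$-emulators, and with $t=\max(1,\beta)/\epsilon$, the hopbound drops from $O(\alpha t^2\log(nW))$ to $6\alpha t$, and the size bound drops by a factor $1/\epsilon$.

## 1. Introduction

### Definitions

All graphs are undirected. Throughout, $G=(V,E)$ is a weighted graph with $n\ge2$ vertices and $m$ edges.

An *$(\alpha,\beta)$-emulator* of an unweighted graph $U$ is a weighted graph $M$ on the same vertex set such that
$$d_U(x,y)\le d_M(x,y)\le \alpha\, d_U(x,y)+\beta\qquad\text{for all }x,y.$$

A *$(\sigma,h)$-hopset* of $G$ is a set $F$ of weighted edges on $V$ with two properties:

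- Adding $F$ to $G$ decreases no distance.
- Any two vertices $u,v$ connected in $G$ are joined in $G\cup F$ by a path with at most $h$ edges and weight at most $\sigma\, d_G(u,v)$.

The *size* of an emulator or hopset is its number of edges.

Fix $\alpha\ge1$, $\beta\ge0$ and $0<\epsilon\le1$, and put
$$t=\max(1/\epsilon,\ \beta/\epsilon).$$
All theorems below make the following assumption.

> **Assumption.** An algorithm $\mathcal A$ constructs, for every unweighted $N$-vertex graph, an $(\alpha,\beta)$-emulator of size at most $S(N)=S_{\mathcal A}(N,\alpha,\beta)$.

Non-integer arguments of $S$ are rounded down. The bound $S(N)$ also applies to graphs with fewer than $N$ vertices: pad them with isolated vertices, which must stay isolated in any emulator.

### Previous results

Hopsets were introduced by Cohen [2], and near-additive spanners by Elkin and Peleg [6]. Elkin and Neiman [4] and Huang and Pettie [7] showed that one particular emulator construction, that of Thorup and Zwick [10], also gives hopsets. Elkin and Neiman [5] asked for a general reduction between the two kinds of object. Kogan and Parter [9] showed how to turn hopsets into emulators and spanners.

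The converse direction is the main theorem of Aeri, Forster and Grilnberger.

**Theorem 1** ([1, Theorem 1.5]). *If the weights of $G$ lie in $[1,W]$, then $G$ has an $\big(\alpha(1+24\epsilon),\,O(\alpha t^2)\ln(nW)\big)$-hopset of size*
$$O\big(S(n+mt/\epsilon)\cdot\tfrac1\epsilon\ln(nW)\big).$$

To our knowledge, theirs is the only previous proof. It goes through fourteen auxiliary lemmas, claims and observations.

### What is new

We give a short direct proof of a stronger statement.

**Theorem 2.** *If the weights of $G$ lie in $[1,W]$, then $G$ has an $\big(\alpha(1+8\epsilon),\,6\alpha t\big)$-hopset of size at most*
$$4\,S(n+mt/\epsilon)\,\lceil\log_2(nW)\rceil .$$

Since $t\ge1$, $\epsilon\le1$ and $nW\ge2$, Theorem 2 implies Theorem 1 for every choice of parameters, with the same argument of $S$.

The authors of [1] list the quadratic dependence on $\beta$ and the logarithmic factor in the hopbound among the shortcomings of their reduction. Theorem 2 removes both. It does not remove the dependence of the size on $m$, which they pose as an open problem.

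Section 2 contains the whole proof and uses no outside result. Section 3 compares it with the proof in [1]. Section 4 is an optional supplement that removes the dependence on $W$.

## 2. Proof of Theorem 2

### Construction

**Subdivide.** Cut every edge of $G$ into $k=\lceil t/\epsilon\rceil$ *pieces* of equal length. The resulting graph $G'$ has a vertex set $X\supseteq V$ with
$$|X|=n+m(k-1)\le n+mt/\epsilon .$$
Write $d$ for distance in $G'$. On $V$ it agrees with $d_G$. The *ends* of a vertex $x\in X\setminus V$ are the two endpoints of the edge of $G$ on which it lies. The only end of a vertex $x\in V$ is $x$ itself.

**Emulate.** The *scales* are the numbers $r=2^i/t$ for integers $0\le i<\log_2(nW)$. For each scale $r$, let $U_r$ be the unweighted graph on $X$ in which distinct $x,y$ are adjacent if and only if
$$d(x,y)\le(1+2\epsilon)r .$$
Let $M_r$ be the emulator of $U_r$ constructed by $\mathcal A$.

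**Join the ends.** For every edge $xy$ of every $M_r$, every end $a$ of $x$, and every end $b\neq a$ of $y$, put the edge $ab$ into $F$ with weight $d(a,b)$.

Each emulator edge contributes at most four edges, so $F$ has the claimed size. The weights in $F$ are true distances, so adding $F$ decreases no distance.

### Analysis

Let $u,v\in V$ be distinct and connected, and put $D=d(u,v)$. Since $1\le D<nW$, there is a scale $r$ with
$$tr\le D<2tr .$$

**Step 1: $u$ and $v$ are close in $U_r$.** Let $P$ be a shortest $u$–$v$ path of $G$, viewed as a path in $G'$. Each original edge on $P$ has weight at most $D$. So each piece of $P$ has length at most $D/k\le 2\epsilon r$.

Walk along $P$, and end the current segment at the first vertex where its length is at least $r$, or at $v$. This splits $P$ into at most $D/r+1$ segments, each of length at most $r+2\epsilon r$. The two endpoints of each segment are adjacent in $U_r$. Hence
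$$d_{U_r}(u,v)\le D/r+1 .$$

**Step 2: the emulator path is short and has few edges.** Let $u=x_0,x_1,\dots,x_h=v$ be a shortest path in $M_r$, and let $\omega$ be its weight. Since $1+\beta\le2\epsilon t\le2\epsilon D/r$ and $\alpha\ge1$,
$$\omega\le\alpha(D/r+1)+\beta\le\alpha(1+2\epsilon)\,D/r .$$

Every edge $xy$ of $M_r$ has weight at least $d_{U_r}(x,y)$. This number is at least $1$. By the triangle inequality it is also at least $d(x,y)/((1+2\epsilon)r)$. Summing each of these two bounds along the path gives
$$h\le\omega\le6\alpha t$$
and
$$\sum_{j=1}^h d(x_{j-1},x_j)\le(1+2\epsilon)r\,\omega\le\alpha(1+2\epsilon)^2D\le\alpha(1+8\epsilon)D .$$

**Step 3: slide back to $V$.** Concatenate shortest paths of $G'$ from $x_{j-1}$ to $x_j$, for $j=1,\dots,h$. This gives a walk $Q$ from $u$ to $v$ of length at most $\alpha(1+8\epsilon)D$, with $x_0,\dots,x_h$ as marked positions.

Let $a_j$ be the last vertex of $V$ that $Q$ visits at or before the mark $x_j$. In particular $a_0=u$ and $a_h=v$. A walk can enter the interior of a subdivided edge only through one of its endpoints, so $a_j$ is an end of $x_j$. Therefore $a_{j-1}$ and $a_j$ are either equal or joined by an edge of $F$.

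The vertices $a_0,\dots,a_h$ occur in this order along $Q$, so
$$\sum_{j=1}^h d(a_{j-1},a_j)\le\operatorname{length}(Q)\le\alpha(1+8\epsilon)D .$$
Thus $F$ contains a $u$–$v$ path with at most $6\alpha t$ edges and weight at most $\alpha(1+8\epsilon)D$. $\qquad\blacksquare$

## 3. Comparison with the original proof

The outline of the construction is due to [1]: subdivide edges, emulate one unweighted graph per scale, and replace each emulator edge by at most four edges on $V$. Dyadic scales and true-distance weights are standard for hopsets; see [3, 5]. Three changes account for the shorter proof.

1. **One emulator path serves the whole pair.** In [1], a shortcut is only guaranteed to cover a $1/t$ fraction of the remaining distance. Its emulator path may stop inside a subdivided edge, and it is completed by a case analysis using auxiliary edges and a second scale. Then about $t\ln(nW)$ shortcuts are concatenated. We choose $r\approx D/t$ and go from $u$ to $v$ at once. This removes the cases, the auxiliary edges and the iteration, and it is why the hopbound improves.

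2. **One subdivision serves all scales.** In [1], each scale has its own subdivision, and two vertices are adjacent when their distance lies in a narrow interval. We cut every edge into the same number of pieces. This suffices because no edge of a path is longer than the path. Adjacency needs only an upper bound on distance, so a short final segment needs no special treatment.

3. **The return to $V$ is read off a single walk.** In [1], the four replacement edges get weights defined by signed offsets. A case analysis shows that these weights do not underestimate distances, and an induction with nested cases shows that paths survive the replacement. With true distances as weights, the first fact is immediate. The second is Step 3.

## 4. Supplement: removing the dependence on $W$

This section is not needed for Theorems 1 and 2. In [1, Corollary 1.7], the dependence on $W$ is removed by invoking a reduction of Elkin and Neiman [3, Section 4], which builds on Klein and Subramanian [8]. Its ideas are to ignore very light and very heavy edges at each scale, and to add small-to-large star edges. They fit directly into the proof above.

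**Theorem 3.** *For arbitrary positive weights, $G$ has an $\big(\alpha(1+12\epsilon),\,6\alpha t+4\big)$-hopset of size $O\big((S(3mt/\epsilon)+n)\log n\big)$.*

*Proof.* If $t\ge n$, the empty hopset works. So assume $1/\epsilon\le t<n$. Use the scales $r=2^i/t$ for all $i\in\mathbb Z$. At scale $r$, call an edge of $G$ *light* if its weight is less than $\epsilon r/n$, and *active* if its weight lies in $[\epsilon r/n,\,2tr)$. Let $X_r\subseteq X$ consist of all vertices on active edges, endpoints included. Replace $U_r$ by its subgraph induced on $X_r$.

*Emulator edges.* Put $L=\lceil\log_2(2tn/\epsilon)\rceil=O(\log n)$. An edge is active for at most one index $i$ in each residue class modulo $L$. So the disjoint union of the graphs $U_r$ in one class has at most $m(k+1)\le3mt/\epsilon$ vertices.

Apply $\mathcal A$ once to each of these $L$ unions. An emulator has no edges between different components, so this yields an emulator $M_r$ of every $U_r$. Form $F$ by joining ends as before. Then $|F|\le4L\,S(3mt/\epsilon)$.

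*Star edges.* Start with the edgeless graph on $V$, and insert the edges of $G$ in order of nondecreasing weight. Maintain a centre in each component. When two components merge, keep the centre of the larger one, breaking ties arbitrarily. Join it in $F$ to every vertex of the other one, using true distances as weights.

A vertex's component at least doubles whenever the vertex gets a new centre, so this adds at most $n\log_2n$ edges. At all times, every vertex is equal or adjacent to its centre. The light edges at scale $r$ form a prefix of the insertion order, and each of their components has diameter at most $\epsilon r$. Hence:

$(\ast)$ Two vertices connected by light edges are joined in $F$ by a path with at most two edges and weight at most $2\epsilon r$.

*Analysis.* Take $u,v,D,r,P$ as in Section 2. Every original edge on $P$ is light or active. The light ones have total weight less than $\epsilon r\le D$, so at least one is active. Let $u'$ and $v'$ be the first and last vertices of $P$ in $X_r$. Both lie in $V$.

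Consecutive vertices of $X_r$ on $P$ are separated either by one piece or by light edges only, so they are at most $2\epsilon r$ apart along $P$. Step 1 therefore applies to the subpath from $u'$ to $v'$, with segments ending only at vertices of $X_r$. It gives $d_{U_r}(u',v')\le D/r+1$.

Steps 2 and 3 now give a $u'$–$v'$ path in $F$ with at most $6\alpha t$ edges and weight at most $\alpha(1+8\epsilon)D$. The parts of $P$ before $u'$ and after $v'$ consist of light edges. By $(\ast)$, they cost at most four more edges, of total weight at most $4\epsilon r\le4\epsilon D$. $\qquad\blacksquare$

For near-additive emulators, take $\alpha=1+\epsilon/25$ and $\beta\ge1$, and apply Theorem 3 with $\epsilon/25$ in place of $\epsilon$. The result is a $(1+\epsilon,\,O(\beta/\epsilon))$-hopset of size
$$O\big((S(O(m\beta/\epsilon^2))+n)\log n\big).$$
The corresponding hopbound in [1, Corollary 1.7] is $O\big((\beta/\epsilon)^2\ln(n/\epsilon)\big)$.

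## References

1. J. Aeri, S. Forster and M. Grilnberger. A general reduction from near-additive emulators to near-exact hopsets. *ESA 2026*, LIPIcs 388, Article 155. arXiv:2607.07190. Statement numbers refer to the arXiv version.
2. E. Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. *STOC 1994*, 16–26.
3. M. Elkin and O. Neiman. Hopsets with constant hopbound, and applications to approximate shortest paths. *SIAM J. Comput.* 48(4):1436–1480, 2019. arXiv:1605.04538.
4. M. Elkin and O. Neiman. Linear-size hopsets with small hopbound, and constant-hopbound hopsets in RNC. *SPAA 2019*, 333–341.
5. M. Elkin and O. Neiman. Near-additive spanners and near-exact hopsets, a unified view. *Bull. EATCS* 130, 2020. arXiv:2001.07477.
6. M. Elkin and D. Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. *SIAM J. Comput.* 33(3):608–631, 2004.
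7. S.-E. Huang and S. Pettie. Thorup–Zwick emulators are universally optimal hopsets. *Inform. Process. Lett.* 142:9–13, 2019.
8. P. N. Klein and S. Subramanian. A randomized parallel algorithm for single-source shortest paths. *J. Algorithms* 25(2):205–220, 1997.
9. S. Kogan and M. Parter. Having hope in hops: new spanners, preservers and lower bounds for hopsets. *FOCS 2022*, 766–777.
10. M. Thorup and U. Zwick. Spanners and emulators with sublinear distance errors. *SODA 2006*, 802–809.
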